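\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Rems}[The]{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\erf}{erf}

\title{A short proof of Augeri's large deviations principle\\
for heavy-tail phenomena}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Augeri established a large deviations principle for functionals of independent
variables with density proportional to $e^{-|x|^\alpha}$, $\alpha\in(0,2]$,
whose deviations come from translations. We give a short, self-contained proof
of her theorem in full generality. The upper bound follows from one application
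of the Pr\'ekopa--Leindler inequality in explicit coordinates, and the lower
bound from a symmetrization. No transportation inequality, inf-convolution,
monotone rearrangement or isoperimetric inequality is used. For
$\alpha\notin\{1,2\}$, the proof also relaxes the growth condition in the
hypotheses.
\end{abstract}

\section{Introduction}

In \cite{Augeri}, Augeri extended the approach of Borell \cite{Borell} and
Ledoux \cite{Ledoux} to the large deviations of Wiener chaoses, from Gaussian
measures to products of the law $\nu_\alpha=Y_\alpha^{-1}e^{-|x|^\alpha}dx$,
$\alpha\in(0,2]$. Her theorem gives conditions under which a functional
deviates only through a translation of its argument, a translation by $h$
having exponential cost $\sum_i|h_i|^\alpha$. She applied it to last-passage
percolation and to Wigner matrices without Gaussian tails, a model introduced
by Bordenave and Caputo \cite{BC}.

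The difficulty lies in the upper bound. It requires a concentration inequality
for $\nu_\alpha^n$ in which the constant in front of the $\ell^\alpha$-ball is
arbitrarily close to $1$. To obtain one, \cite[Section 3]{Augeri} starts from
Talagrand's sharp transportation inequality for the exponential law
\cite{Tal96} and converts it into an inf-convolution inequality. A truncated
form of the latter is then transferred to $\nu_\alpha$, by means of four lemmas
on the monotone rearrangement of $\nu_1$ onto $\nu_\alpha$ and a two-parameter
family of weights, and is finally tensorized. The case $\alpha=2$ is handled by
Gaussian isoperimetry. We know of no other proof of the theorem.

Here all these steps are replaced by one calculus lemma and the
Pr\'ekopa--Leindler inequality, whose short proof we recall. The lemma writes
$\nu_\alpha$ as the image of an explicit log-concave measure, in dimension one
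or two, under an explicit map. The increments of this map are controlled, with
the right constant, by the gain in the log-concavity inequality for the density.

\section{Main results}

For $p>0$ and $h\in\RR^n$ we write $\|h\|_p=(\sum_i|h_i|^p)^{1/p}$ and
$B_p=\{h\in\RR^n:\|h\|_p\le1\}$. Random variables $Z_n$ in a metric space
satisfy a large deviations principle (LDP) with speed $v(n)$ and good rate
function $I$ if the sets $\{I\le r\}$, $0\le r<\infty$, are compact and, for
every Borel set $\Gamma$,
\[
-\inf_{\Gamma^\circ}I\le\liminf_n\frac{\log\PP(Z_n\in\Gamma)}{v(n)}
\le\limsup_n\frac{\log\PP(Z_n\in\Gamma)}{v(n)}\le-\inf_{\overline\Gamma}I .
\]
We prove the following result, which is \cite[Theorem 2.1]{Augeri}.

\begin{The}[Augeri]\label{main}
Let $\alpha\in(0,2]$, let $(\mathcal X,d)$ be a metric space, and let
$N\subset\NN$ be an infinite set, along which all limits are taken. For
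$n\in N$, let $X_n$ have law $\nu_\alpha^n$ and let
$f_n,F_n:\RR^n\to\mathcal X$ be measurable. Let $v(n)\to+\infty$. For
$x\in\mathcal X$ and $\delta>0$, put
\[
I_{n,\delta}(x)=\inf\{\|h\|_\alpha^\alpha: h\in\RR^n,\ d(F_n(h),x)<\delta\},
\qquad
I_\alpha(x)=\sup_{\delta>0}\inf_{n\in N}I_{n,\delta}(x).
\]
Suppose that the following four conditions hold.
\begin{itemize}
\item[(i)] For every $r>0$,
\begin{equation}\label{equiv}
\sup_{h\in rB_\alpha}d\big(f_n(X_n+v(n)^{1/\alpha}h),F_n(h)\big)
\longrightarrow0\quad\text{in probability.}
\end{equation}
\item[(ii)] If $\alpha<2$, then for all $\delta,r>0$ there is a positive
sequence $t(n)$ with
\begin{equation}\label{lip}
\EE\sup_{h\in rB_\alpha,\ k\in t(n)B_2}
d\big(f_n(X_n+v(n)^{1/\alpha}h+k),f_n(X_n+v(n)^{1/\alpha}h)\big)\le\delta
\end{equation}
and
\[
\frac{t(n)^2}{v(n)}\to+\infty\ \text{ if }\alpha=1,\qquad
(\log n)^{-\alpha/2}\log\frac{t(n)^2}{v(n)}\to+\infty\ \text{ if }\alpha\ne1.
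\]
\item[(iii)] For every $r>0$, the set $\bigcup_{n\in N}F_n(rB_\alpha)$ is
relatively compact.
\item[(iv)] For every $x\in\mathcal X$, one has
$I_\alpha(x)=\sup_{\delta>0}\limsup_n I_{n,\delta}(x)$.
\end{itemize}
Then the LDP holds for $(f_n(X_n))_{n\in N}$, with speed $v(n)$ and good rate
function $I_\alpha$.
\end{The}

Throughout the paper, for $n\ge2$,
\[
\lambda_n=\begin{cases}
0&\text{if }\alpha=2,\\
1&\text{if }\alpha=1,\\
(\log n)^{1/\alpha}&\text{otherwise.}
\end{cases}
\]

\begin{Rems}
(a). Since $\exp((\log n)^{\alpha/2})$ grows faster than any power of $\log n$,
the growth condition in (ii) implies
\begin{equation}\label{growth}
\lambda_n\sqrt{v(n)}=o(t(n)).
\end{equation}
We use only \eqref{growth}, which is weaker when $\alpha\ne1$.

(b). If the suprema in (i) and (ii) are not measurable, one should read outer
probability and outer expectation. The proof is unchanged.
\end{Rems}

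\subsection{Inequalities for enlargements and translates}

Theorem \ref{main} rests on two non-asymptotic inequalities. The first gives
the upper bound and the second the lower bound.

\begin{Pro}\label{enlarge}
Let $\alpha\in(0,2]$ and $\kappa>1$. There is a constant $C=C(\alpha,\kappa)$
with the following property. If $n\ge2$, $s>0$, and $E,A\subset\RR^n$ are Borel
sets such that $\nu_\alpha^n(E)\ge1/2$ and
\begin{equation}\label{disjoint}
A\cap\big(E+C\lambda_n\sqrt s\,B_2+(\kappa s)^{1/\alpha}B_\alpha\big)=\emptyset,
\end{equation}
then $\nu_\alpha^n(A)\le Ce^{-s}$.
\end{Pro}

\begin{Pro}\label{shift}
Let $\alpha\in(0,2]$. For every Borel set $E\subset\RR^n$ and every $h\in\RR^n$,
\[
\nu_\alpha^n(E+h)\ge\big(2\nu_\alpha^n(E)-1\big)\,e^{-\|h\|_\alpha^\alpha}.
\]
\end{Pro}

The passage from such a pair of estimates to an LDP is the scheme of
\cite{Borell,Ledoux,Augeri}. Enlargements by a sum of two balls go back to
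Talagrand, see \cite{Tal94}. An asymptotic form of Proposition \ref{enlarge},
with a larger Euclidean ball for $\alpha\notin\{1,2\}$, is proved in
\cite[Section 4]{Augeri}. From there we keep the idea of truncating the points
of $E$ and not those of $A$.

Our contribution is the proof of Proposition \ref{enlarge} through Lemma
\ref{param} below. Several of its ingredients are known. Maurey \cite{Maurey}
derived Gaussian concentration from the Pr\'ekopa--Leindler inequality, and
Bobkov and Ledoux \cite{BL} obtained sharp constants by letting one of its two
weights tend to zero. Coordinatewise changes of metric are used by Kolesnikov
and Milman \cite{KM} to prove functional inequalities for the exponential law.
Fresen \cite{Fresen} studies concentration for Weibull tails, without sharp
constants, through a Gaussian parametrization. The representation of
$\nu_\alpha$ as a mixture of uniform laws is classical, see for instance
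\cite{WG}.

Proposition \ref{shift} adapts the standard symmetrization of the
Cameron--Martin formula. For translates of balls and $\alpha\in[1,2]$, the
corresponding bound appears in Agapiou, Dashti and Helin
\cite[Section 2.4]{ADH}.

\subsection{Organization of the paper}

Section \ref{convexity} recalls the Pr\'ekopa--Leindler inequality and
constructs the parametrization of $\nu_\alpha$. Section \ref{ldp} proves the
two propositions and Theorem \ref{main}.

\section{Convexity inequalities for $\nu_\alpha$}\label{convexity}

\subsection{The Pr\'ekopa--Leindler inequality}

We include the classical proof (see \cite{Gardner}), so that the paper relies
on no outside result.

\begin{Lem}[Pr\'ekopa--Leindler]\label{PL}
Let $\theta\in(0,1)$ and let $g_0,g_1,g:\RR^m\to[0,\infty]$ be Borel functions
with $g((1-\theta)x+\theta y)\ge g_0(x)^{1-\theta}g_1(y)^\theta$ for all $x,y$,
where $0\cdot\infty=0$. Then $\int g\ge(\int g_0)^{1-\theta}(\int g_1)^\theta$.
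\end{Lem}

\begin{proof}
Let $m=1$. Non-empty compact sets $K,L\subset\RR$ satisfy $|K+L|\ge|K|+|L|$,
because $K+L$ contains $K+\min L$ and $\max K+L$, which share only one point.
By truncation and scaling we may assume $\sup g_0=\sup g_1=1$. For $0<t<1$, the
set $\{g>t\}$ contains $(1-\theta)\{g_0>t\}+\theta\{g_1>t\}$, so inner
regularity gives $|\{g>t\}|\ge(1-\theta)|\{g_0>t\}|+\theta|\{g_1>t\}|$.
Integrate in $t$ and use the arithmetic-geometric mean inequality. For $m>1$,
the case $m=1$ shows that the hypothesis is preserved when the last variable is
integrated out, and the result follows by induction.
\end{proof}

\subsection{A parametrization of $\nu_\alpha$}

Fix $\alpha\in(0,2]$ and $\kappa>1$, and choose $\theta\in(0,1/2)$ so small that
\begin{equation}\label{theta}
(1+\theta)^2\le\kappa(1-\theta).
\end{equation}
The letter $C$ denotes constants that depend only on these parameters. For a
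positive log-concave function $\rho$ on a convex set, define
\begin{equation}\label{defD}
D(x,y)=\frac1\theta\log
\frac{\rho((1-\theta)x+\theta y)}{\rho(x)^{1-\theta}\rho(y)^\theta}\ \ge0 .
\end{equation}

\begin{Lem}\label{param}
There exist a probability measure $\sigma$ with a positive log-concave density
$\rho$ on an open convex subset $\Omega$ of $\RR$ or $\RR^2$, a continuous map
$T:\Omega\to\RR$ sending $\sigma$ to $\nu_\alpha$, and Borel sets
$\Omega_n\subset\Omega$ with $\sigma(\Omega_n)\ge1-\frac1{4n}$, such that for
all $n\ge2$, $x\in\Omega_n$ and $y\in\Omega$,
\begin{equation}\label{key}
|T(y)-T(x)|\le C\lambda_n\sqrt{D(x,y)}+\big(\kappa D(x,y)\big)^{1/\alpha}.
\end{equation}
\end{Lem}

\begin{proof}
We write $D$ for $D(x,y)$.

\medskip\noindent
\textbf{The case $\alpha=2$.} Take $\sigma=\nu_2$, $\Omega_n=\Omega=\RR$ and
$T(z)=z$. Then $D=(1-\theta)(y-x)^2$, and \eqref{key} follows from
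\eqref{theta}.

\medskip\noindent
\textbf{The case $\alpha=1$.} Take $\Omega_n=\Omega=(0,1)^2$ and
\[
\rho(z)=\theta^{-2}(z_1z_2)^{1/\theta-1},\qquad
T(z)=\theta^{-1}\log(z_2/z_1).
\]
Under $\sigma$, the variables $-\theta^{-1}\log z_j$, $j=1,2$, are independent
standard exponentials. Their difference $T$ therefore has law $\nu_1$. Writing
$y_j=x_je^{-\theta u_j}$, we get $T(y)-T(x)=u_1-u_2$ and
$D=\psi(u_1)+\psi(u_2)$, where
\[
\psi(u)=(1-\theta)\Big(u+\theta^{-2}\log\big(1-\theta+\theta e^{-\theta u}\big)\Big),
\qquad
\psi'(u)=(1-\theta)\Big(1-\frac1{\theta+(1-\theta)e^{\theta u}}\Big).
\]
The limits of $|\psi'|$ at $+\infty$ and $-\infty$ are $1-\theta$ and
$(1-\theta)^2/\theta$. Both are at least $1-\theta>1/\kappa$, so
$|u|\le\kappa\psi(u)$ outside a compact interval. On that interval
$u^2\le C\psi(u)$, since $\psi(0)=\psi'(0)=0$ and $\psi''$ is continuous and
positive. Hence
\[
|u|\le C\sqrt{\psi(u)}+\kappa\psi(u)\qquad\text{for all }u\in\RR .
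\]
Adding these inequalities for $u_1$ and $u_2$ gives \eqref{key}.

\medskip\noindent
\textbf{The remaining values of $\alpha$.} Let $\beta=2/\alpha>1$. Take
$\Omega=\RR\times(0,\infty)$ and
\[
\rho(z)\propto z_2^{\beta+1}e^{-z_1^2-z_2^2},\qquad T(z)=\erf(z_1)\,z_2^\beta,
\]
where $\erf(t)=\frac2{\sqrt\pi}\int_0^te^{-w^2}dw$. Under $\sigma$ and given
$z_2$, the variable $T$ is uniform on $(-z_2^\beta,z_2^\beta)$. Its density at
$t$ is thus proportional to
\[
\int_{|t|^{1/\beta}}^\infty w^{-\beta}\,w^{\beta+1}e^{-w^2}dw
=\tfrac12e^{-|t|^\alpha},
\]
so $T$ has law $\nu_\alpha$. Put $a=\int e^{z_2^2/2}d\sigma\in[1,\infty)$,
$M=\sqrt{2\log(4an)}$ and $\Omega_n=\{z\in\Omega:z_2\le M\}$. Then
$1\le M^\beta\le C\lambda_n$, and $\sigma(\Omega_n)\ge1-\frac1{4n}$ by Markov's
inequality.

Let $x\in\Omega_n$, $y\in\Omega$ and $u=\|y-x\|_2$. The factor $z_2^{\beta+1}$
is log-concave, so $D\ge(1-\theta)u^2$. Since $\erf$ is $2$-Lipschitz and
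bounded by $1$,
\[
|T(y)-T(x)|\le2M^\beta u+|y_2^\beta-x_2^\beta| .
\]
Both $x_2$ and $y_2$ lie in $(0,M+u]$. If $M\le\theta u$, then by \eqref{theta},
\[
|y_2^\beta-x_2^\beta|\le(M+u)^\beta\le\big((1+\theta)^2u^2\big)^{1/\alpha}
\le(\kappa D)^{1/\alpha}.
\]
If $M>\theta u$, the mean value theorem gives
$|y_2^\beta-x_2^\beta|\le\beta(M+u)^{\beta-1}u\le CM^\beta u$. As
$M^\beta u\le C\lambda_n\sqrt D$, we obtain \eqref{key} in both cases.
\end{proof}

\begin{Rem}
The three cases match those of hypothesis (ii). The last construction also
works for $\alpha=1$, but it produces a factor $\log n$, which (ii) does not
allow for that value. In the second construction, $D$ depends only on the
increments $u_1,u_2$, so no truncation is needed.
\end{Rem}

\section{Large deviations}\label{ldp}

\begin{proof}[Proof of Proposition \ref{enlarge}]
We use the notation of Lemma \ref{param}, and increase the constant $C$ of
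\eqref{key} so that $C\ge4^{1/\theta}$. The map
$T_n(x)=(T(x_1),\dots,T(x_n))$, defined on $\Omega^n$, sends $\sigma^n$ to
$\nu_\alpha^n$. Put
\[
E'=T_n^{-1}(E)\cap(\Omega_n)^n,\qquad A'=T_n^{-1}(A).
\]
Then $\sigma^n(E')\ge1/4$ and $\sigma^n(A')=\nu_\alpha^n(A)$.

Let $x\in E'$, $y\in A'$ and $D_i=D(x_i,y_i)$. By \eqref{key} we can write
$T_n(y)=T_n(x)+k+h$, where
\[
k_i^2\le C^2\lambda_n^2D_i\quad\text{and}\quad|h_i|^\alpha\le\kappa D_i
\qquad(1\le i\le n).
\]
If $\sum_iD_i\le s$, then $k\in C\lambda_n\sqrt s\,B_2$ and
$h\in(\kappa s)^{1/\alpha}B_\alpha$, contrary to \eqref{disjoint}. Hence
$\sum_iD_i>s$. By \eqref{defD}, the density $\rho_n$ of $\sigma^n$, extended by
zero outside $\Omega^n$, therefore satisfies
\[
e^{-\theta s}\rho_n((1-\theta)x+\theta y)\ge\rho_n(x)^{1-\theta}\rho_n(y)^\theta
\qquad(x\in E',\ y\in A').
\]
Lemma \ref{PL}, with $g_0=\rho_n\mathbf 1_{E'}$, $g_1=\rho_n\mathbf 1_{A'}$ and
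$g=e^{-\theta s}\rho_n$, gives
$\sigma^n(E')^{1-\theta}\sigma^n(A')^\theta\le e^{-\theta s}$. Thus
$\nu_\alpha^n(A)\le4^{1/\theta}e^{-s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shift}]
The function $t\mapsto t^{\alpha/2}$ is concave and subadditive on $\RR_+$. So,
for all real $a,b$,
\begin{equation}\label{parallelogram}
\tfrac12\big(|a+b|^\alpha+|a-b|^\alpha\big)\le(a^2+b^2)^{\alpha/2}
\le|a|^\alpha+|b|^\alpha .
\end{equation}
The set $S=E\cap(-E)$ has measure at least $2\nu_\alpha^n(E)-1$. By the
symmetry of $S$, the convexity of the exponential and \eqref{parallelogram},
\[
\nu_\alpha^n(E+h)\ge\nu_\alpha^n(S+h)
=Y_\alpha^{-n}\int_S
\frac{e^{-\|x+h\|_\alpha^\alpha}+e^{-\|x-h\|_\alpha^\alpha}}2\,dx
\ge e^{-\|h\|_\alpha^\alpha}\nu_\alpha^n(S).\qedhere
\]
\end{proof}

\begin{Rem}
For $1<\alpha<2$, the lower bound in the arXiv version of \cite{Augeri} uses
the inequality
$|a+b|^\alpha\le|a|^\alpha+\alpha\,\mathrm{sgn}(ab)|a|^{\alpha-1}|b|+|b|^\alpha$.
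At $(a,b)=(-1,2)$ it reads $2\alpha\le2^\alpha$, which fails in that range. The
symmetrization avoids this step.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{main}]
We write $v$ for $v(n)$.

\medskip\noindent
\textbf{The rate function.} For $r>0$, let $K_r$ be the closure of
$\bigcup_{n\in N}F_n(r^{1/\alpha}B_\alpha)$, which is compact by (iii). The
definition of $I_\alpha$ gives
\begin{equation}\label{levels}
\{I_\alpha<r\}\subset K_r\subset\{I_\alpha\le r\}.
\end{equation}
Hence $\{I_\alpha\le r\}=\bigcap_{r'>r}K_{r'}$ is compact for every $r\ge0$.

\medskip\noindent
\textbf{Lower bound.} Let $x\in\mathcal X$, $I_\alpha(x)<r<\infty$ and
$\delta>0$. By (iv), for all large $n$ there is $h_n\in\RR^n$ with
$\|h_n\|_\alpha^\alpha<r$ and $d(F_n(h_n),x)<\delta$. By (i), the Borel sets
\[
E_n=\big\{y\in\RR^n:d\big(f_n(y+v^{1/\alpha}h_n),x\big)<2\delta\big\}
\]
satisfy $\nu_\alpha^n(E_n)\to1$. Proposition \ref{shift} yields
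\[
\PP\big(d(f_n(X_n),x)<2\delta\big)=\nu_\alpha^n(E_n+v^{1/\alpha}h_n)
\ge(1-o(1))\,e^{-rv}.
\]
As $x$, $\delta$ and $r>I_\alpha(x)$ are arbitrary, this is the lower bound for
open sets.

\medskip\noindent
\textbf{Upper bound.} Let $\Gamma\subset\mathcal X$ be closed and non-empty. We
may assume $\inf_\Gamma I_\alpha>0$. Fix $0<r<\inf_\Gamma I_\alpha$ and
$\kappa>1$. By \eqref{levels}, $\Gamma$ does not meet the compact set $K_r$, so
$d(\Gamma,K_r)>2\delta$ for some $\delta>0$.

If $\alpha<2$, let $t(n)$ be given by (ii) with $(\delta/4,r^{1/\alpha})$ in
place of $(\delta,r)$. If $\alpha=2$, let $t(n)=0$. Consider the suprema in
\eqref{equiv} and \eqref{lip}, with $h$ ranging over $r^{1/\alpha}B_\alpha$.
For large $n$, each of them exceeds $\delta$ with probability at most $1/4$, by
(i) and by Markov's inequality respectively. So there is a Borel set $E_n$ with
$\nu_\alpha^n(E_n)\ge1/2$ such that
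\[
d\big(f_n(y+v^{1/\alpha}h+k),F_n(h)\big)\le2\delta
\qquad(y\in E_n,\ h\in r^{1/\alpha}B_\alpha,\ k\in t(n)B_2).
\]
Since $F_n(h)\in K_r$, the set $f_n^{-1}(\Gamma)$ does not meet
$E_n+t(n)B_2+(rv)^{1/\alpha}B_\alpha$.

Let $s=rv/\kappa$ and let $C$ be the constant of Proposition \ref{enlarge}. For
large $n$ we have $C\lambda_n\sqrt s\le t(n)$, by \eqref{growth} if $\alpha<2$
and because $\lambda_n=0$ if $\alpha=2$. The proposition then gives
\[
\PP(f_n(X_n)\in\Gamma)\le Ce^{-rv/\kappa}.
\]
Thus $\limsup_n v^{-1}\log\PP(f_n(X_n)\in\Gamma)\le-r/\kappa$. Letting
$\kappa\downarrow1$ and $r\uparrow\inf_\Gamma I_\alpha$ completes the proof.
\end{proof}

\begin{Rem}
The argument also proves the one-sided variant stated in
\cite[Section 2]{Augeri}. There $\alpha\le1$, the law $\nu_\alpha$ is replaced
by its image $\mu_\alpha$ under $x\mapsto|x|$, and $h$ is restricted to
$\RR_+^n$ on the right-hand side of (iv). The map $|T|$ sends $\sigma$ to
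$\mu_\alpha$ and satisfies \eqref{key}, so Proposition \ref{enlarge} holds for
$\mu_\alpha^n$. Proposition \ref{shift} is replaced by the bound
$\mu_\alpha^n(E+h)\ge e^{-\|h\|_\alpha^\alpha}\mu_\alpha^n(E)$ for
$h\in\RR_+^n$, which follows from the subadditivity of $t\mapsto t^\alpha$. The
rest of the proof is identical.
\end{Rem}

\end{document}
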